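\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[boxruled]{algorithm2e}
\usepackage{times}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\MEC}{\textsc{MEC}\xspace}
\newcommand{\GMEC}{\textsc{Gapless-MEC}\xspace}
\newcommand{\BMEC}{\textsc{Binary-MEC}\xspace}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Ex}{\mathbb{E}}

\title{A Simple QPTAS for Gapless MEC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    In Minimum Error Correction (\MEC), the $n$ rows of a partially specified binary matrix with $m$ columns have to be fitted to two binary strings with as few mismatches as possible.
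    In \GMEC, a model of haplotype assembly, the specified positions of every row form an interval.
    Garg and M\"omke [ESA'18] gave a quasi-polynomial time approximation scheme (QPTAS) for this problem, built from a hierarchy of dynamic programs.

    We give a short, self-contained proof of their theorem.
    The idea is to sample columns instead of rows.
    The algorithm is then a single left-to-right dynamic program, and its analysis needs only Chebyshev's inequality and a count of the records of a random permutation.
    It is deterministic and finds a $(1+\varepsilon)$-approximation in time $n \cdot m^{O(\varepsilon^{-2}\log m)}$, which also removes a logarithmic factor from the exponent.
\end{abstract}

\section{Introduction.}
The input of the minimum error correction problem (\MEC) is a matrix $M \in \{0,1,-\}^{n \times m}$, where ``$-$'' marks an unspecified entry.
For two symbols $a,b$, let $\dist(a,b)$ be $1$ if $\{a,b\} = \{0,1\}$ and $0$ otherwise.
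We extend $\dist$ to strings by summing over the positions.
Writing $M_{i,*}$ for row $i$, we look for strings $\sigma,\sigma' \in \{0,1\}^m$ with the smallest possible value of
\[
    \cost(\sigma,\sigma') := \sum_{i=1}^n \min\{\dist(M_{i,*},\sigma),\ \dist(M_{i,*},\sigma')\}\,.
\]
\GMEC is the special case in which no row has a ``$-$'' between two binary entries.

The problem comes from genome sequencing.
The strings $\sigma$ and $\sigma'$ stand for the two copies of a chromosome, and a row is a noisy read of a contiguous piece of one copy.
Which copy it came from is unknown.

Cilibrasi et al.~\cite{CIKT07} proved that \GMEC is NP-hard, and that \MEC is APX-hard already with one gap per row.
For unrestricted \MEC, Bonizzoni et al.~\cite{BDK16} gave a logarithmic approximation and ruled out a constant factor under the unique games conjecture.
Garg and M\"omke~\cite{GM18} then showed that \GMEC has a QPTAS.
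We know of no other proof of this result.

\subsection{Our results.}
We give a new proof of the main theorem of Garg and M\"omke, with a better running time.
\begin{theorem}\label{thm:qptas}
    \GMEC has a QPTAS.
    More precisely, for $0 < \varepsilon \le 1$, a deterministic algorithm computes a $(1+\varepsilon)$-approximate solution in time $n \cdot m^{O(\varepsilon^{-2}\log m)}$.
\end{theorem}
The bound in~\cite{GM18} is $n^{O(\log^2 n)}$, for fixed $\varepsilon$ and polynomially related $n$ and $m$.
In that setting ours is $n^{O(\log n)}$.
Their paper also contains a separate PTAS for instances without nested rows, which we do not revisit.

\subsection{Overview of our approach.}
Once the rows are assigned to the two strings, the best strings are given by majority votes in the columns.
One can therefore solve \GMEC exactly with a dynamic program (DP) that moves from left to right and remembers the assignment of the rows meeting the current column~\cite{PMP15}.
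This DP has up to $2^n$ cells per column.
We show that quasi-polynomially many suffice for a near-optimal solution.

Which of two optimal strings a row prefers depends only on the columns where the strings differ.
We put these columns in random order and let each row follow the majority among the first $k = O(1/\varepsilon^2)$ of them that lie in its interval.
A row with a clear preference is rarely misassigned, and a row without one is cheap to misassign (Section~\ref{sec:voting}).

Since all rows use the same order, their samples overlap heavily.
All rows that meet a given column together use only $O(k \log m)$ sampled columns (Section~\ref{sec:local}).
The DP can afford to try every list of this length (Section~\ref{sec:qptas}).
The optimal strings and the random order occur only in the analysis.

In contrast, Garg and M\"omke sample rows in order to describe pieces of the two strings.
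The best assignment of a long row then depends on many pieces, and their length classes, trisections, and dominance regions serve to coordinate these pieces.
A sample of columns describes the assignment itself.
The DP can thus check consistency directly and count errors exactly, and the instance need not be decomposed at all.

\subsection{Further related work.}
The case without unspecified entries, \BMEC, has PTASs by Ostrovsky and Rabani~\cite{OR02} and by Jiao, Xu, and Li~\cite{JXL04}.
The latter follows Li, Ma, and Wang~\cite{LMW02} in using that the majority of a small sample of rows is a near-optimal consensus, as does~\cite{GM18}.
Lemma~\ref{lem:vote} is the analogous fact with rows and columns exchanged.
Guessing the optimum on a sample and placing everything else accordingly is the exhaustive sampling method of Arora, Karger, and Karpinski~\cite{AKK99}.
Karpinski and Schudy~\cite{KS09} apply it to the closely related Gale--Berlekamp game, and they too use that nearly tied rows are expensive in the optimum.

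The local lists of Section~\ref{sec:local} are essentially the bottom-$k$ all-distances sketches of Cohen~\cite{Coh97} and Cohen and Kaplan~\cite{CK07} on a line.
Lemma~\ref{lem:short} is a tail version of the known bound on their size; see~\cite{Coh13} for an exposition.
The exact DP that we restrict is the one of WhatsHap, due to Patterson et al.~\cite{PMP15}.
Our contribution is to combine these ideas.
We prove all that we need from them.

\subsection{Preliminaries and notation.}
We fix a gapless matrix $M$ and a number $0 < \varepsilon \le 1$.
We may assume $m \ge 2$, and we set
\[
    k := \lceil 12/\varepsilon^2 \rceil
    \qquad\text{and}\qquad
    s := \lceil (2k+1)\log_2(m+1) \rceil\,.
\]
Row $i$ \emph{crosses} column $j$ if $M_{i,j}$ is binary.
The columns crossed by row $i$ form an interval $I_i$.
Let $(\tau,\tau')$ be an optimal solution, let $\opt$ be its cost, and let $D := \{c : \tau_c \ne \tau'_c\}$.

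An \emph{assignment} is a set $A$ of rows.
The rows in $A$ go to the first string and all others to the second.
Two assignments \emph{agree} on a row if both or neither contain it.
The error of $A$ in column $j$ is
\[
    \err_j(A) := \min_{b,b' \in \{0,1\}} \Bigl(\sum_{i \in A} \dist(M_{i,j},b) + \sum_{i \notin A} \dist(M_{i,j},b')\Bigr)\,.
\]
It depends only on how $A$ assigns the rows that cross $j$.
Summing over the columns gives
\begin{equation}\label{eq:err}
    \err(A) := \sum_{j=1}^m \err_j(A)
    = \min_{\sigma,\sigma' \in \{0,1\}^m} \Bigl(\sum_{i \in A} \dist(M_{i,*},\sigma) + \sum_{i \notin A} \dist(M_{i,*},\sigma')\Bigr)\,.
\end{equation}
The minimum is attained by the \emph{majority strings} of $A$, that is, by the column-wise majorities of $A$ and of its complement, with ties broken arbitrarily.
Their cost is at most $\err(A)$.
In particular, $\err(A) \ge \opt$ for every $A$.

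\section{Assigning rows by voting.}\label{sec:voting}
We describe assignments by lists of columns, each with a proposed bit for the first string.

\begin{definition}[Lists and voters]\label{def:list}
    A \emph{list} $K$ is a sequence of pairs $(c,b)$, where the $c$ are distinct columns and the $b$ are bits.
    The \emph{voters} of row $i$ are the first $k$ pairs of $K$ with $c \in I_i$, or all such pairs if there are fewer than $k$.
    A voter $(c,b)$ votes for the first string if $M_{i,c} = b$, and for the second string otherwise.
    The assignment $A(K)$ consists of the rows for which the first string gets at least as many votes as the second.
\end{definition}

From now on, $L$ denotes the list of all pairs $(c,\tau_c)$ with $c \in D$, in uniformly random order.
We regard $\tau$ as the first string and $\tau'$ as the second.
For $c \in D \cap I_i$, exactly one of them matches row $i$ in column $c$, and a voter $(c,\tau_c)$ votes for that one.

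\begin{lemma}\label{lem:vote}
    $\Ex[\err(A(L))] \le (1+\varepsilon)\,\opt$.
\end{lemma}
\begin{proof}
    Fix a row $i$.
    Among $\tau$ and $\tau'$, call the string closer to the row \emph{correct} and the other one \emph{wrong}, breaking a tie arbitrarily.
    Let $d := |D \cap I_i|$, and let $e$ be the number of columns in $D \cap I_i$ where the row matches the wrong string.
    Within $D$, the row has $e$ mismatches with the correct string and $d-e$ with the wrong one.
    Outside of $D$ the two strings coincide.
    Hence sending the row to the wrong string adds exactly $g := d - 2e \ge 0$ mismatches.
    Let $p$ be the probability that $A(L)$ does so.
    We claim that
    \begin{equation}\label{eq:row}
        p\,g \le \varepsilon e\,.
    \end{equation}

    This is clear if $g \le \varepsilon e$, so let $g > \varepsilon e$.
    If $d \le k$, then all $d$ columns vote, the correct string wins by $g > 0$ votes, and $p = 0$.
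    If $d > k$, then the columns of the voters form a uniformly random $k$-element subset of $D \cap I_i$.
    The number $X$ of votes for the wrong string is hypergeometric, with
    \[
        \Ex[X] = \frac{ke}{d}
        \qquad\text{and}\qquad
        \mathrm{Var}[X] = \frac{ke}{d}\Bigl(1 - \frac{e}{d}\Bigr)\frac{d-k}{d-1} \le \frac{ke}{d}\,.
    \]
    The wrong string is chosen only if $X \ge k/2 = \Ex[X] + kg/(2d)$.
    By Chebyshev's inequality,
    \[
        p\,g \le \frac{ke/d}{(kg/(2d))^2}\cdot g
        = \frac{4e}{k}\cdot\frac{d}{g}
        = \frac{4e}{k}\Bigl(1 + \frac{2e}{g}\Bigr)
        \le \frac{4e}{k}\cdot\frac{3}{\varepsilon}
        \le \varepsilon e\,,
    \]
    which proves~\eqref{eq:row}.

    Row $i$ contributes at least $e$ to $\opt$.
    By~\eqref{eq:row}, its expected distance to the string chosen by $A(L)$ is therefore at most $1+\varepsilon$ times its contribution to $\opt$.
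    The lemma follows by summing over the rows and taking $(\sigma,\sigma') = (\tau,\tau')$ in~\eqref{eq:err}.
\end{proof}

\subsection{Short lists for single columns.}\label{sec:local}
The list $L$ is too long to be guessed.
At any one column, however, only a small part of it matters.

\begin{definition}[Local list]
    For a column $j$, the list $L_j$ arises from $L$ by keeping only those pairs that are voters of some row crossing $j$.
\end{definition}

Deleting pairs that are not voters of a row does not change the voters of that row.
Therefore
\begin{equation}\label{eq:local}
    A(L_j) \text{ and } A(L) \text{ agree on all rows that cross } j\,.
\end{equation}

\begin{lemma}\label{lem:short}
    With probability at least $1/2$, each of the lists $L_1,\dotsc,L_m$ has at most $s$ pairs.
\end{lemma}
\begin{proof}
    Fix $j$, and let $c_1 < \dotsb < c_t$ be the columns $c \in D$ with $c \ge j$.
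    Let $\rho_r \in \{1,\dotsc,r\}$ be the position of $c_r$ when $c_1,\dotsc,c_r$ are arranged in the order of $L$.
    Since $M$ is gapless, a row that crosses both $j$ and $c_r$ crosses all of $c_1,\dotsc,c_r$.
    Hence $c_r$ can occur in $L_j$ only if $\rho_r \le k$.
    Let $N$ be the number of indices $r$ with $\rho_r \le k$.

    Inserting $c_1,\dotsc,c_t$ one at a time gives a bijection between their $t!$ orders and the vectors $(\rho_1,\dotsc,\rho_t)$ with $1 \le \rho_r \le r$.
    The $\rho_r$ are thus independent and uniform, and
    \[
        \Ex[2^N] = \prod_{r=1}^t \bigl(1 + \Pr[\rho_r \le k]\bigr)
        \le \prod_{r=1}^t \Bigl(1 + \frac{k}{r}\Bigr)
        \le \prod_{r=1}^t \Bigl(1 + \frac{1}{r}\Bigr)^k
        = (t+1)^k \le (m+1)^k\,.
    \]
    The columns $c \in D$ with $c < j$, numbered from right to left, give a number $N'$ with the same bound.
    We have $|L_j| \le N + N'$.
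    Moreover, $N$ and $N'$ are independent, because they depend on the relative orders of disjoint sets of columns.
    By Markov's inequality and the choice of $s$,
    \[
        \Pr\bigl[|L_j| > s\bigr] \le \frac{\Ex[2^{N+N'}]}{2^{s+1}} \le \frac{(m+1)^{2k}}{2(m+1)^{2k+1}} < \frac{1}{2m}\,.
    \]
    A union bound over the $m$ columns gives the lemma.
\end{proof}

\section{The QPTAS.}\label{sec:qptas}
Let $\mathcal{K}$ be the set of all lists with at most $s$ pairs.
It has at most $(2m+1)^s$ elements, and we can enumerate it without knowing $(\tau,\tau')$.

\begin{definition}[DP cells and chains]
    A \emph{cell} is a pair $(j,K)$ of a column $j$ and a list $K \in \mathcal{K}$.
    The cell $(j-1,K')$ is a \emph{predecessor} of $(j,K)$ if $A(K')$ and $A(K)$ agree on all rows that cross both $j-1$ and $j$.
    A \emph{chain} is a sequence of cells $(1,K_1),\dotsc,(m,K_m)$ in which each cell is a predecessor of the next.
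    Its \emph{value} is $\sum_{j=1}^m \err_j(A(K_j))$.
\end{definition}

Algorithm~\ref{alg:dp} computes a chain of minimum value by the usual shortest path recurrence.
Note that every cell $(j,K)$ with $j > 1$ has a predecessor, namely $(j-1,K)$.
\medskip

\begin{algorithm}[H]
    \caption{\label{alg:dp}The DP over short lists.}
    \SetKwInOut{Input}{Input}
    \SetKwInOut{Output}{Output}
    \Input{A gapless matrix $M$ and a number $0 < \varepsilon \le 1$.}
    \Output{Two strings $\sigma,\sigma' \in \{0,1\}^m$.}
    For each $K \in \mathcal{K}$, compute $A(K)$ and set $V(1,K) := \err_1(A(K))$\;
    For $j = 2,\dotsc,m$ and each $K \in \mathcal{K}$, set $V(j,K) := \err_j(A(K)) + \min V(j-1,K')$, where the minimum is over the predecessors $(j-1,K')$ of $(j,K)$\;
    From a cell $(m,K)$ with the smallest $V(m,K)$, trace back a chain $(1,K_1),\dotsc,(m,K_m)$\;
    Return the majority strings of $A := \{i : i \in A(K_j) \text{ for some } j \in I_i\}$.
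\end{algorithm}
\medskip

\begin{lemma}\label{lem:dp}
    Algorithm~\ref{alg:dp} runs in time $n \cdot m^{O(\varepsilon^{-2}\log m)}$, and the cost of its output is at most the minimum value of a chain.
\end{lemma}
\begin{proof}
    Computing one assignment $A(K)$ takes time $O(ns)$.
    One value $\err_j(A(K))$ and one predecessor test take time $O(n)$ each.
    The total is $O(n(m+s)|\mathcal{K}|^2)$, which is within the stated bound since $s = O(\varepsilon^{-2}\log m)$.

    Consider the computed chain and a row $i$.
    Whenever $j-1$ and $j$ are both in $I_i$, the assignments $A(K_{j-1})$ and $A(K_j)$ agree on $i$.
    As $I_i$ is an interval, all $A(K_j)$ with $j \in I_i$ agree on $i$.
    Consequently, for each $j$, the assignments $A$ and $A(K_j)$ agree on all rows that cross $j$, and $\err_j(A) = \err_j(A(K_j))$.
    So $\err(A)$ is the value of the chain, and the majority strings of $A$ cost no more than that.
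\end{proof}

It remains to exhibit a chain of small value, and the local lists provide one.

\begin{proof}[Proof of Theorem~\ref{thm:qptas}]
    The random variable $Z := \err(A(L)) - \opt$ is nonnegative, and $\Ex[Z] \le \varepsilon\,\opt$ by Lemma~\ref{lem:vote}.
    Let $G$ be the event that all $L_j$ belong to $\mathcal{K}$.
    By Lemma~\ref{lem:short},
    \[
        \Ex[Z \mid G] \le \Ex[Z]/\Pr[G] \le 2\varepsilon\,\opt\,.
    \]
    We can therefore fix an order of $L$ for which $G$ holds and $Z \le 2\varepsilon\,\opt$.

    By~\eqref{eq:local}, both $A(L_{j-1})$ and $A(L_j)$ agree with $A(L)$ on the rows that cross both $j-1$ and $j$.
    Hence $(1,L_1),\dotsc,(m,L_m)$ is a chain.
    Again by~\eqref{eq:local}, its value is
    \[
        \sum_{j=1}^m \err_j(A(L_j)) = \sum_{j=1}^m \err_j(A(L)) = \err(A(L)) \le (1+2\varepsilon)\,\opt\,.
    \]
    By Lemma~\ref{lem:dp}, Algorithm~\ref{alg:dp} returns a solution of cost at most $(1+2\varepsilon)\,\opt$.
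    Running it with $\varepsilon/2$ in place of $\varepsilon$ gives the theorem.
\end{proof}

\end{document}
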